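# Change Tolerance in Free Spanning Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Say that a set of edges of an infinite graph is **feasible** if it contains no cycle and meets every finite cut. We prove that on a quasi-transitive network roughly isometric to a tree, the free uniform spanning forest tolerates every finite change that leaves it feasible. Hence it is change intolerant exactly when it is connected, and every nonamenable virtually free group has Cayley graphs on which it is not change intolerant. We also show that any two of its trees touch only finitely often, which answers a question of Pete and Timár.

## §1. Introduction.

Uniform spanning forests and Bernoulli percolation are two of the main sources of random subgraphs of a Cayley graph, and many of the same questions are asked about both. For percolation, a basic tool is finite energy, the freedom to alter finitely many edges without leaving the measure class. A spanning tree of a finite graph can neither gain nor lose an edge, and one expects infinite-volume limits to inherit this rigidity. Heicklen and Lyons (2003) discovered that the wired forest can lose it on certain slowly growing trees. On a transitive graph, however, the wired forest never does. We shall see that the free forest behaves differently: on many Cayley graphs, it has all the freedom that the combinatorics permits.

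We begin with the measures; see Benjamini, Lyons, Peres, and Schramm (2001), cited below as [BLPS01], or Lyons and Peres (2016) for background. A **network** $(G,C)$ is a connected, locally finite, loopless graph $G=(V,E)$ with positive **conductances** $C(e)$ on its edges. On a finite network, choose a spanning tree with probability proportional to the product of its conductances. Along any exhaustion of an infinite network by finite connected subgraphs, these measures converge weakly (Pemantle (1991)). The limit is the **free uniform spanning forest** measure, $\mathsf{FSF}$, and we write $\mathfrak F$ for a sample. Identifying the exterior of each subgraph to a point gives instead the **wired** measure, $\mathsf{WSF}$.

Next come the notions of tolerance. For $K\subseteq E$, let $\mathcal F(K)$ be the completed $\sigma$-field generated by the edges in $K$. Following Heicklen and Lyons, a measure $\mu$ on $2^E$ is **change intolerant** if for every edge $e$, the presence of $e$ is $\mathcal F(E\setminus\{e\})$-measurable. Write $\mu_e$ and $\mu_{\neg e}$ for the laws of the configuration off $e$ given that $e$ is present and absent, respectively. Change intolerance says that $\mu_e\perp\mu_{\neg e}$ whenever both are defined.

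There are two evident limits to the changes that $\mathsf{FSF}$ can tolerate. A **finite cut** is a finite nonempty set consisting of all the edges between some set of vertices and its complement. Call $\omega\subseteq E$ **feasible** if it contains no cycle and meets every finite cut. Then $\mathfrak F$ is a.s. feasible, since each of these countably many constraints holds for the spanning trees of all sufficiently large members of an exhaustion.

In the familiar cases, no single edge can be changed.

**Example 1.1.** If $\mathfrak F$ is a.s. connected, then $\mathsf{FSF}$ is change intolerant, because two spanning trees cannot differ in exactly one edge.

**Example 1.2.** On a transient transitive graph, each tree of the wired forest has one end (Lyons, Morris, and Schramm (2008)). As Heicklen and Lyons observed, this forces $\mathsf{WSF}$ to be change intolerant. On $\mathbb Z^5$, we have $\mathsf{FSF}=\mathsf{WSF}$ and there are infinitely many trees. Adding an edge between two of them is feasible, but is not tolerated.

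**Example 1.3.** On the usual Cayley graph of $\mathbb Z^5*\mathbb Z_2$, the free forest is disconnected and differs from the wired one. It is still change intolerant, since it consists of all the bridges together with independent forests in the copies of $\mathbb Z^5$.

For this reason, work on the free forest has relied on substitutes for finite energy, in which the insertion of one edge is paid for by the deletion of another; see Hutchcroft and Nachmias (2017) and Timár (2018). Li and Yu (2026) proved a zero-one law for events invariant under swaps, and deduced that the number of trees is nonrandom. Recently Cao, Li, and Yu (2026) showed that $\mathsf{FSF}$ and $\mathsf{WSF}$ can be distinct without being mutually singular, and they report an independent example of Shmalo. Such networks are necessarily far from transitive ([BLPS01], Corollary 8.2). To our knowledge, no transitive graph was known on which either forest fails to be change intolerant.

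Call an infinite network **tree-like** if it is roughly isometric to a tree and its conductance-preserving automorphisms have finitely many orbits on $V$. Unimodularity is not assumed. Every Cayley graph of an infinite, finitely generated, virtually free group is tree-like, as is the product of a regular tree with a finite connected graph. The free forest on such a graph may be connected (Tang (2021); Alexy, Borbényi, Imolay, and Timár (2022)). Pete and Timár (2022) made the surprising discovery that on some products it is not, and Bursics, Grebík, and Vidnyánszky (2026) found examples among Cayley graphs of free groups.

Our principal theorem determines exactly which changes are tolerated on every tree-like network.

**Theorem 1.4.** *Let $(G,C)$ be a tree-like network.*

*(i) For every finite $K\subset E$, almost surely the following holds for all $\xi\subseteq K$:*
$$\mathsf{FSF}\big[\mathfrak F\cap K=\xi \bigm| \mathcal F(E\setminus K)\big]>0\iff \xi\cup(\mathfrak F\setminus K)\text{ is feasible}.$$

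*(ii) $\mathsf{FSF}$ is change intolerant iff $\mathfrak F$ is a.s. connected.*

*(iii) Almost surely, any two distinct trees of $\mathfrak F$ are joined by only finitely many edges of $G$.*

Thus any edge between two different trees may be inserted, with no compensating deletion. Any edge may be deleted unless it is the only edge of $\mathfrak F$ in some finite cut. Examples 1.2 and 1.3 show that (i) and (ii) fail for general transitive graphs. Pete and Timár (2022) asked whether (iii) holds for their products; the analogue for Bernoulli percolation is due to Timár (2006).

The tolerant case is not exceptional. It occurs whenever the generating set is a large ball.

**Corollary 1.5.** *Let $\Gamma$ be a finitely generated, nonamenable, virtually free group with a word metric. Let $G^{(n)}$ be the Cayley graph in which distinct elements at distance at most $n$ are adjacent. For all large $n$, the free forest on $G^{(n)}$ is not change intolerant. Indeed, uniformly in the edge $e$, the probability that*
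$$0<\mathsf{FSF}\big[e\in\mathfrak F\bigm|\mathcal F(E\setminus\{e\})\big]<1$$
*tends to $1$ as $n\to\infty$.*

In §2, we represent $\mathsf{FSF}$ by a tree-indexed Markov chain with finitely many states, which record connections made through infinity. In §3, we show that the distant places where such a connection can be broken form a branching process, as do the places where one can be made. The two processes have comparable means, and a second-moment argument then gives Theorem 1.4. The idea of hiding a change along a ray and estimating a second moment comes from Heicklen and Lyons, who drew on Lyons, Pemantle, and Peres (1995). In §4, we apply the theorem to determinantal probability measures.

## §2. Reduction to a Markov Chain.

Let $(G,C)$ be tree-like. Fix an edge $e=[x,y]$ that is not a bridge, and let $G'$ be $G$ with $e$ deleted. The **level** $|v|$ of a vertex is its distance to $\{x,y\}$.

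A **cone** of level $n$ is a component $A$ of the subgraph of $G'$ induced by $\{v: |v|\ge n\}$. Its **base** $\partial A$ is its set of vertices of level $n$. The only cone of level $0$ is $G'$, with base $\{x,y\}$. Let $D_k(A)$ be the set of cones of level $n+k$ contained in $A$; the members of $D_1(A)$ are the **children** of $A$.

Let $A_k$ be the finite graph formed by the vertices of $A$ of level at most $n+k$ and the edges of $A$ that lie in no member of $D_k(A)$. Every vertex of $A_k$ is joined in $A_k$ to $\partial A$. Hence $A_k$ is connected for large $k$.

Two cones have the same **shape** if some isomorphism between them preserves conductances and bases. Such an isomorphism takes children to children, since $|v|-n$ is the distance in $A$ from $v$ to $\partial A$. The following fact goes back to Muller and Schupp (1985).

**Lemma 2.1.** *There are only finitely many shapes.*

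*Proof.* Let $\varphi$ be a rough isometry from $G$ to a tree, and let $u,v$ lie in the base of a cone $A$ of level $n\ge1$. Take shortest paths in $G$ from $x$ to $u$ and from $x$ to $v$, and any path in $A$ from $u$ to $v$. The image of each passes within bounded distance of the median of $\varphi(x),\varphi(u),\varphi(v)$. The three paths therefore contain vertices $p,q,r$, respectively, at mutual distances at most a constant $c$.

Since $d(x,r)\ge n$ and $d(x,u)\le n+1$, we get $d(p,u)\le c+1$. Likewise $d(q,v)\le c+1$, so $d(u,v)\le 3c+2$.

Thus the set $N$ of vertices outside $A$ that have a neighbor in $A$ has bounded diameter. Up to automorphisms, there are finitely many such sets. Finally, $A$ is one of the finitely many components of $G\setminus N$, and $\partial A$ consists of its vertices adjacent to $N$. ∎

We shall summarize the forest inside a cone by a partition of the base. Such partitions are used by Kenyon and Wilson (2011), and, to record connections through infinity, by Halberstam and Hutchcroft (2023). Write $\mathbf 0$ for the partition into singletons and $\mathbf 1$ for the partition with one block. If $\pi'$ arises by dividing one block of $\pi$ in two, then $\pi'$ is a **split** of $\pi$, and $\pi$ is a **merge** of $\pi'$.

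A **pattern** $X$ of depth $k$ in $A$ consists of a set $\omega$ of edges of $A_k$ and a partition $\pi_B$ of $\partial B$ for each $B\in D_k(A)$. Its graph $[X]$ has the vertices of $A_k$ and the edges $\omega$. In addition, for each block of each $\pi_B$, it has a new vertex, called a **hub**, joined to every element of that block. The pattern is **valid** if $[X]$ is a forest each of whose trees meets $\partial A$. In that case, the trees **induce** a partition of $\partial A$.

For $j\le k$, the pattern $X$ restricts to a pattern $X_B$ in each $B\in D_j(A)$. If all these are valid, then the partitions they induce, together with the edges of $\omega$ in $A_j$, form the **reduction** of $X$ to depth $j$.

**Lemma 2.2.** *A pattern $X$ is valid iff all the $X_B$ are valid and the reduction is valid. In that case, two vertices of $A_j$ are connected in $[X]$ iff they are connected in the graph of the reduction. The path between them in $[X]$ is obtained by replacing each passage $u$, hub, $v$ through a hub of a cone $B$ by the path from $u$ to $v$ in $[X_B]$.*

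*Proof.* The graph $[X_B]$ meets the rest of $[X]$ only in $\partial B$, so validity of $X$ implies that of $X_B$. Reduction replaces each tree of $[X_B]$ by another tree containing the same vertices of $\partial B$. This affects neither acyclicity nor connectivity, and it changes paths as stated. ∎

A **realization** of a partition $\pi$ of $\partial A$ is a spanning forest of some $A_k$ whose trees all meet $\partial A$ and induce $\pi$. Equivalently, it is a valid pattern inducing $\pi$ in which every $\pi_B$ is $\mathbf 0$. A realization in $A_k$ extends to one in $A_{k+1}$: attach each new vertex by one edge. Call $\pi$ **admissible** if it has a realization.

**Lemma 2.3.** *(a) The partitions $\mathbf 0$ and $\mathbf 1$ are admissible.*

*(b) A valid pattern whose partitions are admissible induces an admissible partition.*

*(c) If $u\ne v$ lie in one block of an admissible partition, then some admissible split separates them.*

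*(d) If the blocks of an admissible partition are colored with two colors, both used, then some admissible merge joins blocks of different colors.*

*Proof.* For (a), use $A_0$, and a spanning tree of a connected $A_k$. For (b), substitute realizations of a common depth and use Lemma 2.2. For (c), delete from a realization an edge of the path from $u$ to $v$. For (d), take a realization in a connected $A_k$, color its trees like their blocks, and add an edge between trees of different colors. ∎

We now put weights on partitions. Suppose that for each $B\in D_k(A)$ we have a nonnegative vector $z_B$ indexed by the partitions of $\partial B$. Give a pattern of depth $k$ the weight
$$w(X):=\prod_{f\in\omega}C(f)\prod_{B\in D_k(A)}z_B(\pi_B).$$
Let $\Phi^k_A(z)(\pi)$ be the total weight of the valid patterns that induce $\pi$. By Lemma 2.2, $\Phi^k_A$ is obtained by composing the maps $\Phi^1$ of $A$ and its subcones.

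When every $z_B$ is the indicator of $\mathbf 0$, we write $Z_A^k$ for $\Phi_A^k(z)$. This is the weighted count of realizations in $A_k$. Put $\hat Z^k_A:=Z_A^k/Z_A^k(\mathbf 0)$.

We do not know whether $\hat Z_A^k$ converges as $k\to\infty$. We avoid this issue by isolating the part of it that affects the forest. Call partitions $\pi$ and $\sigma$ of a set **complementary** if attaching hubs for the blocks of both produces a tree, and put
$$\langle z,\sigma\rangle:=\sum_{\pi\text{ complementary to }\sigma}z(\pi).$$
The only complement of $\mathbf 1$ is $\mathbf 0$, and vice versa. Every $\pi$ has a complement: put one element of each block of $\pi$ in a common block, and leave the other elements as singletons.

The number $\langle Z_A^k,\sigma\rangle$ is the total weight of the spanning trees of the network $A_k/\sigma$, in which each block of $\sigma$ is identified to a point. Let $\sigma'$ be a merge of $\sigma$. By Kirchhoff's formula, for large $k$ the ratio $\langle Z_A^k,\sigma\rangle/\langle Z_A^k,\sigma'\rangle$ is the effective conductance in $A_k/\sigma$ between the two merged blocks. It increases with $k$ by Rayleigh's principle, and it is at most the total conductance of the edges at $\partial A$. Multiplying along a chain of merges from $\sigma$ to $\mathbf 1$, we see that
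$$t_A(\sigma):=\lim_{k\to\infty}\langle \hat Z_A^k,\sigma\rangle$$
exists and is finite.

Let $\mathcal K_A$ be the set of nonnegative vectors $z$ that are supported on admissible partitions and satisfy $\langle z,\sigma\rangle=t_A(\sigma)$ for all $\sigma$. Its members have $z(\mathbf 0)=1$. Because every partition has a complement, $\mathcal K_A$ is compact and the sequence $\hat Z_A^k$ is bounded. All limit points of that sequence lie in $\mathcal K_A$. Thus $\mathcal K_A$ is nonempty, compact, and convex.

For a set $\omega$ of edges of $A_k$, let $W_{\sigma,\omega}(z)$ be the total weight of the valid patterns of depth $k$ that have edge set $\omega$ and induce a complement of $\sigma$.

**Lemma 2.4.** *If $z_B\in\mathcal K_B$ for all $B\in D_k(A)$, then*
$$W_{\sigma,\omega}(z)=\lim_{j\to\infty}W_{\sigma,\omega}\big((\hat Z^j_B)_B\big).$$

*Proof.* A pattern is counted iff its graph becomes a tree when hubs for $\sigma$ are attached. Fix $B$ and all the partitions other than $\pi_B$, and let $R$ be this graph without the hubs of $B$. If $R$ has a cycle, or a component that misses $\partial B$, then no $\pi_B$ is counted. Otherwise, $\pi_B$ is counted iff it is complementary to the partition of $\partial B$ induced by $R$.

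Hence $W_{\sigma,\omega}$ depends on $z_B$ only through the numbers $\langle z_B,\cdot\rangle$. Changing one $z_B$ at a time shows that $W_{\sigma,\omega}$ is constant on $\prod_B\mathcal K_B$. This set contains all limit points of the bounded sequence $(\hat Z^j_B)_B$. ∎

**Lemma 2.5.** *There are vectors $z_A\in\mathcal K_A$ and numbers $\kappa_A>0$ such that:*

*(a) $\Phi^1_A(z)=\kappa_Az_A$ for every cone $A$;*

*(b) $z_A(\pi)>0$ iff $\pi$ is admissible;*

*(c) any two cones of the same shape have an isomorphism that preserves the vectors of all their subcones, themselves included.*

*Proof.* Suppose that $z_B\in\mathcal K_B$ for each child $B$ of $A$. Summing Lemma 2.4 over $\omega$ gives
$$\langle\Phi_A^1(z),\sigma\rangle=\lim_{j\to\infty}\frac{\langle Z_A^{j+1},\sigma\rangle}{\prod_BZ_B^j(\mathbf 0)}.$$
Let $\kappa_A$ be the value at $\sigma=\mathbf 1$. It does not depend on $z$, and $\kappa_A\ge Z^1_A(\mathbf 0)>0$. For general $\sigma$, the limit is then $\kappa_At_A(\sigma)$. Together with Lemma 2.3(b), this shows that $\Phi^1_A/\kappa_A$ maps $\prod_B\mathcal K_B$ into $\mathcal K_A$.

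Choose one cone of each shape as a representative. For each child of a representative, choose an isomorphism to the representative of that child's shape. The maps $\Phi^1_A/\kappa_A$ now define a continuous self-map of the finite product of the sets $\mathcal K_A$ over the representatives. By Brouwer's theorem, it has a fixed point.

Starting from $G'$, identify every cone with its representative by composing the chosen isomorphisms, and pull back the fixed point. This gives (a) and (c).

Let $\kappa_A^{(k)}$ be the product of $\kappa_B$ over $B\in D_0(A)\cup\dots\cup D_{k-1}(A)$. Iterating (a) and using $z_B(\mathbf 0)=1$, we get $\kappa_A^{(k)}z_A=\Phi_A^k(z)\ge Z_A^k$. This gives (b). ∎

Fix these vectors. For a cone $A$ and an admissible $\pi$, define a random sequence of patterns $X_0,X_1,\dots$ in $A$, with law $\mathbf P_{A,\pi}$, as follows. Start with $X_0=\pi$. Given $X_k$, choose independently in each $B\in D_k(A)$ a valid pattern of depth one that induces $\pi_B$, with probability proportional to its weight. These choices extend $X_k$ to $X_{k+1}$.

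Each $X_k$ determines its predecessors by reduction. For every valid $X$ of depth $k$ that induces $\pi$,
$$\mathbf P_{A,\pi}[X_k=X]=\frac{w(X)}{\kappa_A^{(k)}z_A(\pi)}.\tag{2.1}$$
This is positive iff all the partitions of $X$ are admissible. Given $X_k$, the cones $B\in D_k(A)$ evolve independently with laws $\mathbf P_{B,\pi_B}$. Let $F$ be the union of the edge sets of the $X_k$. When $A=G'$, we write simply $\mathbf P_{\mathbf 1}$ and $\mathbf P_{\mathbf 0}$.

**Proposition 2.6.** *The law of $F$ is $\mathsf{FSF}_{\neg e}$ under $\mathbf P_{\mathbf 1}$, and $\mathsf{FSF}_e$ under $\mathbf P_{\mathbf 0}$.*

*Proof.* The connected graphs $G'_{k+j}\cup\{e\}$ exhaust $G$ as $j\to\infty$. Consider their spanning trees whose trace on $G'_k$ is $\omega$. By Lemma 2.2, those that omit $e$ have total weight $W_{\mathbf 0,\omega}((Z^j_B)_B)$, and those that contain $e$ have total weight $C(e)W_{\mathbf 1,\omega}((Z^j_B)_B)$.

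Divide by $\kappa^{(k)}_{G'}\prod_BZ^j_B(\mathbf 0)$ and let $j\to\infty$. By Lemma 2.4 and (2.1), the limits are
$$z_{G'}(\mathbf 1)\,\mathbf P_{\mathbf 1}[F\cap G'_k=\omega]\qquad\text{and}\qquad C(e)\,\mathbf P_{\mathbf 0}[F\cap G'_k=\omega].$$
Normalizing proves the claim. It also shows that $0<\mathsf{FSF}[e\in\mathfrak F]<1$. ∎

## §3. Branching Processes.

We write $\lesssim$ and $\asymp$ for inequality and equality up to positive constant factors that do not depend on $k$. The first lemma is of a standard kind; compare Kesten and Stigum (1967). We include a proof because our processes need not be irreducible.

**Lemma 3.1.** *Consider a Galton–Watson process with at most $\ell$ types and boundedly many children per individual, in which every type dies out with positive probability. Start it from one individual. Let $N_k$ be the size of generation $k$, and let $N_k^*$ be the number of its members that have infinitely many descendants. Put $m_k:=\mathbf EN_k$ and $\bar m_k:=\max_{0\le i\le\ell}m_{k+i}$.*

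*(a) We have $\sum_k\mathbf P[N_k^*=1]<\infty$. If survival has positive probability, then $m_k\gtrsim\lambda^k$ for some $\lambda>1$.*

*(b) If $m_k\gtrsim\lambda^k$ for some $\lambda>1$, then $\mathbf EN_k^2\lesssim\bar m_k^2$ for all $k$, and $\bar m_k\lesssim m_k$ along an infinite set of $k$.*

*Proof.* Discard the types that cannot occur. Let $Q$ be the mean matrix, and let $p_s$ be the survival probability from type $s$. Call $s$ fertile if $p_s>0$.

(a) We claim that if $s$ is fertile, then $\mathbf P_s[N_k^*\ge2]>0$ for some $k$. Otherwise, a.s. no generation contains two individuals of fertile type. Each individual has a uniformly positive chance that its progeny dies out within a fixed number of generations. So a.s. some generation has no individual of fertile type, which contradicts $p_s>0$.

Since $N_k^*$ is nondecreasing, there are $j$ and $\delta>0$ with $\mathbf P_s[N_j^*\ge2]\ge\delta p_s$ for all $s$. As $\mathbf E_sN_k^*=(Q^kp)_s$, we get $Q^jp\ge(1+\delta)p$. Hence $m_k\ge\mathbf EN_k^*$ grows exponentially when the initial type is fertile.

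Next, suppose that $\mathbf P_s[N_k^*=1]\le\theta p_s$ for all $s$. Conditioning on generation $j$ gives
$$\mathbf P_s[N^*_{k+j}=1]\le\theta\,\mathbf P_s[N_j^*=1]\le\theta(1-\delta)p_s.$$
Thus $\mathbf P[N_k^*=1]$ decays exponentially.

(b) Let $u_k$ be the largest row sum of $Q^k$. Since $m_k\le u_k$, the spectral radius $\rho$ of $Q$ exceeds $1$. By the Jordan form, $u_k\asymp(k+1)^a\rho^k$ for some integer $a\ge0$.

Every type occurs within $\ell$ generations with positive probability, so $\bar m_k\asymp u_k$. If the maximum defining $\bar m_k$ is attained at $k+i$, then $m_{k+i}=\bar m_k\asymp\bar m_{k+i}$. This provides the infinite set.

Finally, classifying pairs of individuals by their last common ancestor gives
$$\mathbf EN_k^2\lesssim u_k+\sum_{j<k}u_j\,u_{k-j-1}^2\lesssim u_k^2\sum_{j\ge0}(j+1)^a\rho^{-j}\lesssim\bar m_k^2.\qquad∎$$

We now describe the processes to which this applies. Let $\pi$ be admissible for $A$, and let $\Sigma$ be a nonempty set of admissible splits of $\pi$. Under $\mathbf P_{A,\pi}$, a **flip** in generation $k$ is a pair $(B,\sigma)$ such that:

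- $B\in D_k(A)$, and $\sigma$ is an admissible split of $\pi_B$;
- replacing $\pi_B$ by $\sigma$ in $X_k$ gives a valid pattern that induces a member of $\Sigma$.

Let $\Sigma_B$ be the set of such $\sigma$, and call $B$ **active** if $\Sigma_B\neq\emptyset$. We make the same definitions with "merge" in place of "split" throughout.

Dividing a hub in two divides one tree in two. Identifying two hubs without creating a cycle unites two trees. So, as long as the pattern remains valid, an admissible split or merge at a child of $B$ causes a split or merge, respectively, at $B$. The new partition at $B$ is admissible by Lemma 2.3(b).

Lemma 2.2 now shows that for a child $B'$ of $B$, the set $\Sigma_{B'}$ consists of the admissible splits (or merges) of $\pi_{B'}$ after which the depth-one pattern in $B$ is valid and induces a member of $\Sigma_B$. Therefore the active cones form a Galton–Watson process, in which the type of $B$ is its shape together with $(\pi_B,\Sigma_B)$. By Lemmas 2.1 and 2.5(c), there are finitely many types, and the number of children is bounded.

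Every type dies out with positive probability. In the case of splits, a realization of $\pi_B$ is a pattern of positive probability whose partitions are all $\mathbf 0$, and $\mathbf 0$ has no splits. In the case of merges, take a realization of $\pi_B$ in $B_k$. Attach each cone of $D_{k+1}(B)$ to it by a single edge, and give that cone the partition $\mathbf 1$. This pattern is valid and induces $\pi_B$, so it has positive probability, and $\mathbf 1$ has no merges. Thus Lemma 3.1 applies.

Call two admissible partitions $\pi,\pi'$ of $\partial A$ **adjacent** if one is a split of the other. The process with $\Sigma=\{\pi'\}$ will be called the **process from $\pi$ to $\pi'$**. The key point is that it can be compared with the process in the opposite direction.

**Lemma 3.2.** *Let $\pi$ and $\pi'$ be adjacent. If the process from $\pi$ to $\pi'$ survives with positive probability, then so does the process from $\pi'$ to $\pi$. Moreover, there is then $c>0$ such that for every Borel set $\mathcal A$,*
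$$\mathbf P_{A,\pi}[F\in\mathcal A]+\mathbf P_{A,\pi'}[F\notin\mathcal A]\ge c.\tag{3.1}$$

*Proof.* Write $\mathbf P$ and $\mathbf P'$ for the two measures, and use primes for the second process. Let $M_k$ be the number of flips in generation $k$, so that $M_k\asymp N_k$.

Performing a flip turns a pattern that induces $\pi$, with a marked flip, into a pattern that induces $\pi'$, with the reverse flip marked. Among patterns of positive probability, this is a bijection, and it does not change the edge set. By (2.1), the flip $(B,\sigma)$ multiplies the probability by
$$\frac{z_B(\sigma)\,z_A(\pi)}{z_B(\pi_B)\,z_A(\pi')},\tag{3.2}$$
which takes only finitely many values, all positive. Hence, uniformly over events $\mathcal A$ that depend only on the edges of $A_k$,
$$\mathbf E[M_k;\,F\in\mathcal A]\asymp\mathbf E'[M_k';\,F\in\mathcal A].\tag{3.3}$$

In particular, $m_k\asymp m_k'$. By Lemma 3.1(a), both grow exponentially. Apply Lemma 3.1(b) to both processes, with the same $\ell$. Since $\bar m_k\asymp\bar m_k'$, there is an infinite set of $k$ along which
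$$\mathbf E[M_k^2]\lesssim m_k^2\qquad\text{and}\qquad\mathbf E'[(M_k')^2]\lesssim m_k^2.$$
Along this set, $\mathbf P'[M_k'>0]$ is bounded below. So the second process survives with positive probability.

Now let $\mathcal A$ be a cylinder event, and take a large $k$ in the set. By (3.3) and the Cauchy–Schwarz inequality,
$$m_k\lesssim\mathbf E[M_k;\,F\in\mathcal A]+\mathbf E'[M_k';\,F\notin\mathcal A]\lesssim m_k\Big(\mathbf P[F\in\mathcal A]^{1/2}+\mathbf P'[F\notin\mathcal A]^{1/2}\Big).$$
The constants do not depend on $\mathcal A$. This proves (3.1) for cylinder events, and hence for all Borel sets. ∎

When the hypothesis of Lemma 3.2 holds, call the pair $\{\pi,\pi'\}$ **viable**. Call a flip $(B,\sigma)$ viable if $\{\pi_B,\sigma\}$ is viable for $B$. Up to the isomorphisms of Lemma 2.5(c), there are finitely many pairs. So there is one $c_0>0$ that serves in (3.1) for all viable pairs, in both orders, and that also bounds their survival probabilities from below.

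**Proposition 3.3.** *Let $\pi$ and $\pi'$ be adjacent, and let $\mathcal N$ be a Borel set with $\mathbf P_{A,\pi'}[F\in\mathcal N]=0$. Then*
$$\mathbf P_{A,\pi}\big[F\in\mathcal N\text{ and the process from $\pi$ to $\pi'$ survives}\big]=0.$$

*Proof.* The descendants of an active cone $B$ form the union, over $\sigma\in\Sigma_B$, of the processes from $\pi_B$ to $\sigma$. Hence, a.s. on survival, every generation contains a viable flip.

Let $X$ be a value of $X_k$ that has a viable flip $(B,\sigma)$, and let $X'$ be the flipped pattern. Since $X'$ has positive probability under $\mathbf P_{A,\pi'}$, we have $\mathbf P_{A,\pi'}[F\in\mathcal N\mid X_k=X']=0$.

The conditional laws of $F$ given $X$ and given $X'$ are product measures that differ only in the factor for $B$. By Fubini's theorem, for a.e. configuration outside $B$, the corresponding section of $\mathcal N$ is null under $\mathbf P_{B,\sigma}$. By (3.1), that section has probability at most $1-c_0$ under $\mathbf P_{B,\pi_B}$.

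Thus, a.s. on survival, $\mathbf P_{A,\pi}[F\in\mathcal N\mid X_k]\le1-c_0$ for all $k$. By Lévy's zero-one law, this martingale converges a.s. to the indicator of $\{F\in\mathcal N\}$. ∎

It remains to recognize survival in the cone $G'$. If a valid pattern in $G'$ induces $\mathbf 1$, then its graph is a tree. We call the path from $x$ to $y$ in that tree the **route**.

**Lemma 3.4.** *(a) In the process from $\mathbf 1$ to $\mathbf 0$, a cone is active iff the route passes through one of its hubs. In particular, the process survives if $x$ and $y$ are not connected in $F$.*

*(b) The process from $\mathbf 0$ to $\mathbf 1$ survives if $F$ meets every finite cut of $G$.*

*Proof.* (a) Dividing a hub off the route does not separate $x$ from $y$. Conversely, suppose that the route passes from $u$ to $v$ through a hub of $B$. By Lemma 2.3(c), an admissible split of $\pi_B$ separates $u$ from $v$. It divides $[X_k]$ into two trees, one containing $x$ and the other $y$, so it is a flip. Finally, a route with no hubs is a path in $F$.

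(b) Here $[X_k]$ has exactly two trees, containing $x$ and $y$ respectively. If the base of $B\in D_k(G')$ meets both, then $B$ is active by Lemma 2.3(d).

Suppose that generation $k$ is empty, so that each base lies in one tree. Let $U$ consist of the vertices of $G'_k$ in the tree of $x$, together with all the cones of $D_k(G')$ whose bases lie in that tree. The edges of $G$ between $U$ and its complement are $e$ and some edges of $G'_k$. They form a finite cut that $F$ misses. ∎

*Proof of Theorem 1.4.* (i) Consider two kinds of **moves** between feasible configurations.

The first inserts or deletes a single edge $e=[x,y]$. Suppose that $e\notin\eta$ and that both $\eta$ and $\eta\cup\{e\}$ are feasible. Then $\eta$ meets every finite cut, so $e$ is not a bridge. Also, $x$ and $y$ are not connected in $\eta$. By Propositions 2.6 and 3.3 and Lemma 3.4, the measures $\mathsf{FSF}_e$ and $\mathsf{FSF}_{\neg e}$ are mutually absolutely continuous on the set of such $\eta$. Hence this move takes null sets to null sets.

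The second is the usual swap. Given a cycle $\gamma$ and edges $f,f'\in\gamma$, it takes a feasible $\omega\supseteq\gamma\setminus\{f\}$ to $(\omega\cup\{f\})\setminus\{f'\}$. The result is a forest with the same components, so it is feasible. A swap multiplies the spanning-tree measure of any finite connected subgraph containing $\gamma$ by $C(f)/C(f')$. It therefore does the same to $\mathsf{FSF}$, and so takes null sets to null sets.

Any two feasible configurations $\omega\ne\omega'$ with finite symmetric difference are linked by moves. Indeed, suppose that there is some $f\in\omega'\setminus\omega$. If $\omega\cup\{f\}$ has no cycle, insert $f$. Otherwise, its cycle contains an edge $f'\notin\omega'$, and we swap. If there is no such $f$, delete any edge of $\omega\setminus\omega'$; the result contains $\omega'$ and so is feasible. Each step reduces the symmetric difference.

There are countably many finite sequences of moves. Consequently,

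$(*)$ *if $\mathcal N$ is a null Borel set of feasible configurations, then a.s. $\mathfrak F$ differs from every member of $\mathcal N$ in infinitely many edges.*

Fix Borel versions of the conditional probabilities in (i). Let $\mathcal N$ be the set of feasible $\omega$ for which $\omega\cap K$ has conditional probability $0$ given $\omega\setminus K$. This set is null, so $(*)$ gives the implication from right to left. The converse holds because $\mathfrak F$ is a.s. feasible.

(ii) One direction is Example 1.1. If $\mathfrak F$ is disconnected with positive probability, then for some edge $e$, with positive probability the endpoints of $e$ lie in different trees. On that event, $\mathfrak F$ and $\mathfrak F\cup\{e\}$ are distinct and feasible. By (i), the status of $e$ is then not determined by the other edges.

(iii) Suppose that two distinct trees are joined by an edge $e=[x,y]$. Then $e\notin\mathfrak F$, so $e$ is not a bridge. By Propositions 2.6 and 3.3 and Lemma 3.4(a), it suffices to prove that $\mathbf P_{\mathbf 0}$-a.s., only finitely many edges join the trees of $x$ and $y$ in $F$.

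A flip $(B,\sigma)$ in generation $k$ of either process in $G'$ links a pattern that induces $\mathbf 0$ with one that induces $\mathbf 1$. Call the flip **clean** if, whenever the route of the latter pattern passes from $u$ to $v$ through a hub of a cone other than $B$, the vertices $u$ and $v$ are connected by $F$ inside that cone. Let $Y_k$ be the number of clean viable flips in generation $k$.

A flip does not affect the conditional law of the other cones. Therefore the bijection of Lemma 3.2, with the ratio (3.2), gives
$$\mathbf E_{\mathbf 0}Y_k\asymp\mathbf E_{\mathbf 1}Y_k.$$

Under $\mathbf P_{\mathbf 1}$, condition on $X_k$ and on the evolution of the cones of $D_k(G')$ other than $B$. Suppose that $(B,\sigma)$ is clean and viable. By Lemma 2.2, at all large depths the route uses no hubs in those other cones. By Lemma 3.4(a), none of them has infinitely many active descendants. On the other hand, $B$ has infinitely many with conditional probability at least $c_0$. Each cone has boundedly many flips, so summing over $(B,\sigma)$ gives
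$$c_0\,\mathbf E_{\mathbf 1}Y_k\lesssim\mathbf P_{\mathbf 1}[N_k^*=1].$$

By Lemma 3.1(a), $\sum_k\mathbf E_{\mathbf 0}Y_k<\infty$. Hence $\mathbf P_{\mathbf 0}$-a.s., there is some $k$ with $Y_k=0$. Also, a.s. for every nonviable flip $(B,\sigma)$ of every generation, the process from $\pi_B$ to $\sigma$ dies out. Fix such an outcome and such a $k$.

Let $f$ be an edge of a cone $B\in D_k(G')$ that joins the trees of $x$ and $y$ in $F$. Let $B'\in D_j(B)$ be the smallest cone that contains $f$. For $m>k+j$, the endpoints of $f$ lie in different trees of $[X_m]$, so adding $f$ to $X_m$ gives a valid pattern that induces $\mathbf 1$.

The reduction of this pattern to depth $k$ differs from $X_k$ by a flip $(B,\sigma)$. Its reduction to depth $k+j$ shows that $B'$ is active in the process from $\pi_B$ to $\sigma$. For large $m$, its route is the finite path from $x$ to $y$ in $F\cup\{f\}$. By Lemma 2.2, the flip $(B,\sigma)$ is therefore clean.

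Since $Y_k=0$, this flip is not viable. There are finitely many flips in generation $k$, and the processes of the nonviable ones die out. So $j$ is bounded, and there are only finitely many such edges $f$. Only finitely many edges lie outside the cones of $D_k(G')$, which completes the proof. ∎

The corollary follows by counting paths. Enlarging the generating set to make such a count converge is a device of Pak and Smirnova-Nagnibeda (2000).

*Proof of Corollary 1.5.* By Theorem 1.4(i), it suffices to show that the probability that two distinct vertices lie in the same tree tends uniformly to $0$. Let $b_n$ be the size of a ball of radius $n$ in $\Gamma$. It grows exponentially, and $b_n\le b_1b_{n-1}$.

Two elements at word distance $1$ have at least $b_{n-1}-2$ common neighbors in $G^{(n)}$. So the free effective resistance between them is at most $2/(b_{n-1}-2)$. Effective resistance is a metric, and the probability that an edge lies in $\mathfrak F$ is the free effective resistance between its endpoints. Every edge therefore has probability at most
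$$p_n:=\frac{2n}{b_{n-1}-2}.$$
By (4.1) below and Hadamard's inequality, a given path of $j$ edges lies in $\mathfrak F$ with probability at most $p_n^j$.

Let $r_n$ be the norm on $\ell^2(\Gamma)$ of the adjacency operator of $G^{(n)}$. There are at most $r_n^j$ paths of length $j$ between two given vertices. So two distinct vertices lie in the same tree with probability at most $\sum_{j\ge1}(p_nr_n)^j$.

Haagerup's (1979) inequality was extended to hyperbolic groups by Jolissaint (1990) and de la Harpe (1988). It provides constants $a,c$ such that convolution by any function $g$ supported in the ball of radius $n$ has norm at most $c(1+n)^a\|g\|_2$. Hence $r_n\le c(1+n)^ab_n^{1/2}$, and $p_nr_n\to0$. ∎

## §4. Absolute Continuity of Determinantal Probabilities.

Orient the edges, and identify each with its unit vector in $\ell^2(E)$. A closed subspace $H\subseteq\ell^2(E)$, with orthogonal projection $P_H$, determines a probability measure $\mathbf P^H$ on $2^E$ by
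$$\mathbf P^H[e_1,\dots,e_k\in\omega]=\det\big[(P_He_i,e_j)\big]_{1\le i,j\le k}\tag{4.1}$$
for distinct edges $e_1,\dots,e_k$; see Lyons (2003). To an oriented cycle $\gamma$, associate the vector $\sum_{f\in\gamma}\pm f/\sqrt{C(f)}$, with signs given by the orientations. Let $\diamondsuit$ be the closed span of these vectors. Theorem 7.8 of [BLPS01] says that $\mathsf{FSF}=\mathbf P^{\diamondsuit^\perp}$.

Lyons had asked whether two properly nested subspaces always give mutually singular measures, and Heicklen and Lyons showed that they need not. For finite-dimensional enlargements and reductions of $\diamondsuit^\perp$, we can say exactly when they do.

**Theorem 4.1.** *Let $(G,C)$ be tree-like. Let $H$ be a closed subspace that contains $\diamondsuit^\perp$, or is contained in it, with finite codimension. Then the absolutely continuous part of $\mathbf P^H$ with respect to $\mathsf{FSF}$ is the restriction of $\mathbf P^H$ to the feasible configurations. In particular, $\mathbf P^H\perp\mathsf{FSF}$ iff $\mathbf P^H$-a.e. configuration contains a cycle or misses a finite cut.*

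*Proof.* Lyons (2003) proved that if $H_1\subseteq H_2$, then $\mathbf P^{H_2}$ stochastically dominates $\mathbf P^{H_1}$. In a monotone coupling, the expected number of edges on which the two samples differ is
$$\operatorname{tr}(P_{H_2}-P_{H_1})=\dim(H_2\ominus H_1).$$
So a sample of $\mathbf P^H$ can be coupled to differ from $\mathfrak F$ in finitely many edges. By $(*)$, every $\mathsf{FSF}$-null Borel set of feasible configurations is $\mathbf P^H$-null. The infeasible configurations form an $\mathsf{FSF}$-null set. ∎

For example, let $e=[x,y]$ be an edge that is not a bridge, and take $H:=\diamondsuit^\perp+\mathbb Re$. Under $\mathbf P^H$, the edge $e$ is present and the other edges have law $\mathsf{FSF}_{\neg e}$ (Lyons (2003)). The absolutely continuous part then has mass $\mathsf{FSF}_{\neg e}[x\text{ and }y\text{ lie in different trees}]$. On the graphs of Corollary 1.5, this mass tends to $1$.

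A measure is **number rigid**, in the sense of Ghosh and Peres (2017), if the configuration outside each finite set determines the number of points inside. Two spanning trees that agree outside a finite set have equally many edges in it. So by Theorem 1.4(ii), the free forest on a tree-like network is number rigid iff it is connected. On a nonabelian free group, it is thus number rigid for a free generating set but not for a large ball, although the von Neumann dimension of $\diamondsuit^\perp$ is the same in both cases.

Our method needs cones with finite bases of bounded size, and it says nothing about groups with one end. If the first $\ell^2$-Betti number of a group vanishes, then $\mathsf{FSF}=\mathsf{WSF}$, and this measure is change intolerant on every Cayley graph. Corollary 1.5 proves the converse for virtually free groups. We do not know whether every finitely generated group with positive first $\ell^2$-Betti number has a Cayley graph on which $\mathsf{FSF}$ is not change intolerant.
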